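\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{thmIntro}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathbb{M}}
\newcommand\kk{\boldsymbol{k}}
\newcommand\vr{\mathcal{O}}
\newcommand\maxi{\mathfrak{m}}
\newcommand\eq{\mathrm{eq}}
\DeclareMathOperator\acl{acl}
\DeclareMathOperator\ch{char}
\DeclareMathOperator\RV{RV}
\DeclareMathOperator\rv{rv}

\title{Distality in Henselian Valued Fields: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03C45, 03C60; Secondary 12L12}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aschenbrenner, Chernikov, Gehret, and Ziegler which determines when a henselian valued field is distal, and when it has a distal expansion. A field element is adjoined to the base of an indiscernible sequence by way of its leading term around a nearest center, and leading terms are handled one fiber at a time. This requires neither a transfer theorem for NIP nor quantifier elimination for short exact sequences.
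\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Simon~\cite{Simon} singled out the distal theories as the purely unstable ones among the NIP theories; the real and $p$-adic fields are basic examples. Relations definable in a distal structure have strong combinatorial properties~\cite{CS}. These pass to reducts, although distality need not. Hence one asks of a given structure both whether it is distal and whether some expansion of it is. For henselian valued fields, Aschenbrenner, Chernikov, Gehret, and Ziegler~\cite{ACGZ} reduced both questions to the residue field~$\kk$ and the value group~$\Gamma$. Call a valued field \emph{finitely ramified} if $\{\gamma\in\Gamma:0\le\gamma\le v(N)\}$ is finite for every integer $N\ge1$.

\begin{thmIntro}
Consider a henselian valued field $K$ as a ring with a predicate for its valuation ring. For $K$ to be distal \textup{(}to have a distal expansion\textup{)} it is necessary and sufficient that
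\begin{enumerate}
\item $K$ be finitely ramified, and
\item the field $\kk$ and the ordered group $\Gamma$ be distal \textup{(}respectively, have distal expansions\textup{)}.
\end{enumerate}
These conditions force $\kk$ to be finite or of characteristic zero.
\end{thmIntro}

\noindent
Our purpose is to give a simpler proof. The one in~\cite{ACGZ}, which is the only other proof we know, first establishes that $K$ has NIP. It then reduces to indiscernible sequences of single field elements, and sorts these into three kinds in order to pass to the leading term structure $\RV$. Along the way it uses a delicate result on distal subsets of NIP structures \cite[Proposition~1.17]{ACGZ}. To get from $\RV$ to~$\kk$ and~$\Gamma$ it develops quantifier elimination for pure and weakly pure exact sequences, and a transfer theorem for distality in pure exact sequences.

\medskip\noindent
We use none of these steps. In our proof the sequence consists of arbitrary tuples, and it is the new \emph{parameter} $b$ which is a single field element. The sequence itself supplies a center~$e$ so close to $b$ that only the leading term of $b-e$ matters. We adjoin first its value $\gamma\in\Gamma$, and then the leading term itself, which lies in the fiber of $\RV$ above $\gamma$. This fiber is finite, or becomes a copy of~$\kk^\times$ once one of its points is named. Since distality is unaffected by naming points, we never need to know which sets are definable in $\RV$ as a whole.

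\medskip\noindent
Section~\ref{sec:gen} contains the model theory, phrased in terms of the co-distality of Estevan and Kaplan~\cite{EK}. Its main point is that stably embedded distal sets are co-distal, in an arbitrary theory. For NIP theories this is known even without stable embeddedness; see \cite[Proposition~1.17]{ACGZ} and \cite[Lemma~2.37]{OS}. The former result also enters Schreiber's recent criteria for distality~\cite{Schreiber}. Stable embeddedness allows a proof of a few lines; it plays a similar role for NIP in the work of Jahnke and Simon~\cite{JS}.

\medskip\noindent
Section~\ref{sec:val} contains the valuation theory. There we quote two substantial results, both also quoted in~\cite{ACGZ}: Flenner's description of definable sets~\cite{Flenner}, and the theorem of Chernikov and Starchenko on fields in distal structures~\cite{CS}. Finite ramification is obtained by a direct computation.

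\medskip\noindent
In Section~\ref{sec:main} we prove the Main Theorem. Passing to a nearest center is a familiar device from cell decomposition. For other arguments with balls in connection with distality, see \cite{Anderson,BM} and Tartarotti's proof that algebraically closed valued fields are distal relative to their residue field~\cite{Tartarotti}.

\subsection*{Conventions and notations}
We let $N$ range over the positive integers. Tuples are finite, and ``definable'' allows parameters. For a sequence $(a_i)$ and a set $F$ of indices, $a_F:=(a_i)_{i\in F}$. We freely use that an infinite $A$-indiscernible sequence is $\acl(A)$-indiscernible. We also use that NIP is unaffected by constants and imaginaries, and that it bounds the number of times an indiscernible sequence can enter and leave a given definable set.

\section{Generalities on Distality}\label{sec:gen}

\noindent
\emph{In this section $\M$ is a monster model of a complete theory $T$, and $A\subseteq\M^{\eq}$ is small.}

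\subsection{Co-distal elements}

\begin{definition}
Let $b$ be a tuple in $\M^{\eq}$. A \textbf{test sequence} for $b$ over $A$ is an $A$-indiscernible sequence $(a_i)_{i\in\Q}$ of tuples in $\M$ such that $(a_i)_{i\neq0}$ is $Ab$-indiscernible. We call $b$ \textbf{co-distal} over $A$ if each test sequence for $b$ over $A$ is $Ab$-indiscernible. The theory $T$, and each of its models, is \textbf{distal} if every tuple in $\M$ is co-distal over~$\emptyset$.
\end{definition}

\noindent
By compactness this is the usual notion of distality. We may replace $(\Q,0)$ by any countable dense linear order without endpoints with a distinguished element. Finite structures are distal, and distal theories have NIP \cite[Proposition~2.8]{GK}. The following reductions are standard.

\begin{lemma}\label{lem:red}
\mbox{}
\begin{enumerate}
\item Suppose that for each test sequence $(a_i)$ for $b$ over $A$ and each formula $\varphi(x,y)$ over $A$, if $\varphi(b,a_i)$ holds for all $i\ne0$, then so does $\varphi(b,a_0)$. Then $b$ is co-distal over $A$.
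\item If each element of $\M$ is co-distal over $\emptyset$, then $T$ is distal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(a_i)$ be a test sequence and $F\subseteq\Q\setminus\{0\}$ be finite. For small $\varepsilon>0$ the sequence $(a_ia_F)_{|i|<\varepsilon}$ is again a test sequence, so $a_0a_F\equiv_{Ab}a_ia_F$ for $|i|<\varepsilon$. As $F$ was arbitrary, $(a_i)$ is $Ab$-indiscernible.

(2) Let $(a_i)$ be a test sequence for $b_1\dots b_n$ over $\emptyset$. By induction on $n$ it is indiscernible over $b_1\dots b_{n-1}$. Then $(a_ib_1\dots b_{n-1})_{i\in\Q}$ is a test sequence for $b_n$, and hence is $b_n$-indiscernible.
\end{proof}

\subsection{Constants and imaginaries}
The next lemma is well known; see \cite[Corollary~2.9]{Simon} and \cite[Corollary~1.27]{ACGZ}. We include a proof to make plain that nothing difficult is concealed in it. The method is that of \cite[Lemmas~2.7 and~2.8]{Simon}.

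\begin{lemma}\label{lem:eq}
Let $C\subseteq\M$ be small, and let $T_C$ be the theory of $\M$ with the elements of $C$ named. If one of $T$, $T_C$, $T^{\eq}$ is distal, then all three are.
\end{lemma}

\begin{proof}
Distality clearly passes from $T^{\eq}$ to $T$ and from $T$ to $T_C$. Assume $T_C$ is distal; then $T^{\eq}$ has NIP. Let $a=(a_i)_{i\in I}$ be an indiscernible sequence in $\M^{\eq}$, where $I\subseteq\R$ is countable and dense. Say that $c$ \emph{fills} $r\in\R\setminus I$ if $a$ stays indiscernible when $c$ is inserted with index $r$.

\begin{claim}
If $c$ fills $r$ and $d$ fills $s\neq r$, then $a$ stays indiscernible when both are inserted.
\end{claim}

\noindent
Suppose not. Then there are a finite $F\subseteq I$, disjoint open intervals $U\ni r$ and $V\ni s$ missing $F$, and a formula $\theta(x,y)$ over $a_F$, such that $\theta(c,d)$ holds while $\theta(a_i,a_j)$ fails for all $i\in U\cap I$, $j\in V\cap I$. Let $\pi$ be a $\emptyset$-definable map from a product of sorts of $\M$ onto the sort of the $a_i$. Extract a $C$-indiscernible sequence $e=(e_i)_{i\in I}$ from a sequence of preimages of the $a_i$. After moving $a$, $c$, $d$ by an automorphism, we have $a_i=\pi(e_i)$ for all $i$.

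Let $P$ be the set of formulas over $Ce$ satisfied by $e_i$ for all $i$ close enough to~$r$, and define $Q$ likewise for $s$. Let $c^*\models P$ and $d^*\models Q$. Inserting just one of these keeps $e$ indiscernible over $C$. Hence $e_{U\cap I}$ is $Ce_Fd^*$-indiscernible, and by distality of $T_C$ it stays so when $c^*$ is inserted. Thus
\[
c^*d^*\ \equiv_{e_F}\ e_id^*\ \equiv_{e_F}\ e_ie_j\qquad(i\in U\cap I,\ j\in V\cap I),
\]
so $\theta(\pi c^*,\pi d^*)$ fails. Compactness now gives definable sets $X$, $Y$ such that $\theta$ fails throughout $X\times Y$ and, after shrinking $U$ and $V$, all terms of $a_{U\cap I}$ lie in $X$ and all terms of $a_{V\cap I}$ lie in $Y$.

Call a new term \emph{bad} if it has index in $U$ and lies outside $X$, or has index in $V$ and lies outside $Y$. By NIP and density of $I$, there is a largest finite number of bad terms that can be added to $a$ while keeping it indiscernible. Let $(a_i)_{i\in I'}$ be such a maximal extension, and pick $r'\in U\setminus I'$, $s'\in V\setminus I'$. Take an order isomorphism $I\cup\{r,s\}\to I'\cup\{r',s'\}$ which fixes $F$ and sends $r,s$ to $r',s'$. It induces an elementary map $a_I\to a_{I'}$, which extends to an automorphism. The images $c'$, $d'$ of $c$, $d$ fill $r'$, $s'$ in $a_{I'}$ and satisfy $\theta$. So one of them is bad, contradicting maximality. This proves the claim.

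\medskip\noindent
Now suppose $T^{\eq}$ is not distal. By Lemma~\ref{lem:red} there are $b$, a test sequence $(a_i)$ for $b$ in $\M^{\eq}$, and a formula $\varphi$ such that $\varphi(b,a_i)$ holds exactly for $i\in I:=\Q\setminus\{0\}$. Since $a_I$ is $b$-indiscernible, each $r\in\R\setminus I$ is filled by a conjugate $c_r$ of $a_0$ over $b$. By the claim and induction, any finitely many of the $c_r$ can be inserted together. As $\varphi(b,c_r)$ fails for every $r$, this contradicts NIP.
\end{proof}

\begin{cor}\label{cor:same}
If two structures on the same set have the same definable relations and one of them is distal, then so is the other.
\end{cor}

\begin{proof}
After naming all elements, they have the same $\emptyset$-definable relations.
\end{proof}

\subsection{Stably embedded sets}
For an $A$-definable set $X$ in $\M^{\eq}$, let $X_A$ be the structure on $X$ whose primitives are all $A$-definable relations on $X$.

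\begin{prop}\label{prop:se}
Let $X$ be an $A$-definable set in $\M^{\eq}$. Suppose $X$ is the underlying set of a distal structure $\boldsymbol X$ such that
\begin{enumerate}
\item the primitives of $\boldsymbol X$ are definable in $\M^{\eq}$ over $A\cup X$, and
\item each relation on $X$ which is definable in $\M^{\eq}$ is definable in $\boldsymbol X$.
\end{enumerate}
Then every $b\in X$ is co-distal over $A$.
\end{prop}

\begin{proof}
By (1) and (2), the same relations on $X$ are definable in $\boldsymbol X$, in $X_A$, and in~$\M^{\eq}$. Hence $(X_A)^{\eq}$ is distal, by Corollary~\ref{cor:same} and Lemma~\ref{lem:eq}.

Let $(a_i)$ be a test sequence for $b$ over $A$, and let $\varphi(x,y)$ be a formula over $A$. The sets $\varphi(X,a_i)$ are definable in $X_A$ and conjugate over $A$. So there are one formula $\psi(x,z)$ of $X_A$ and tuples $d_i$ in $X$ with $\varphi(X,a_i)=\psi(X,d_i)$. Let $t_i\in(X_A)^{\eq}$ be the class of $d_i$ under the equivalence relation $\psi(X,z)=\psi(X,z')$. Then $t_i=f(a_i)$ for a single $A$-definable function $f$, so $(t_i)$ is a test sequence for $b$ in $(X_A)^{\eq}$. Hence all $t_i$ have the same type over $b$ in this structure, and the truth value of $\varphi(b,a_i)$ is independent of $i\in\Q$. Now apply Lemma~\ref{lem:red}(1).
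\end{proof}

\section{Valued Fields and Leading Terms}\label{sec:val}

\noindent
\emph{From now on $K$ is a valued field with valuation $v$, valuation ring $\vr$, maximal ideal~$\maxi$, residue field $\kk$, and value group $\Gamma$.}

\subsection{Obstructions in positive residue characteristic}

\begin{fact}[{\cite[Corollary~6.3]{CS}}]\label{fact:CS}
An infinite field which is definable in a distal structure has characteristic zero.
\end{fact}

\noindent
In \cite[Section~2.4]{ACGZ} the next lemma is deduced, for henselian $K$, from Shelah's theorem on externally definable sets and the work of Kaplan, Scanlon, and Wagner~\cite{KSW}. We exhibit the independence property directly. The use of Artin--Schreier polynomials comes from~\cite{KSW}; Boissonneau~\cite{Boissonneau} also works with an explicit formula of this kind.

\begin{lemma}\label{lem:ram}
If $K$ has NIP, $\ch K=0$, and $\kk$ is finite, then $K$ is finitely ramified.
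\end{lemma}

\begin{proof}
Let $p=\ch\kk$ and $q=|\kk|$. For $t\in\vr$ with $p\in t^q\maxi$ put
\[
H_t:=\{y^q-t^{q-1}y:\ y\in\vr\}+t^q\maxi .
\]
This is an additive group, since $y\mapsto y^q$ is additive modulo $p$. It does not contain~$t^q$. Indeed, if $vy<vt$, then $y^q-t^{q-1}y$ has value $q\,vy<q\,vt$; and if $y=tz$ with $z\in\vr$, then it equals $t^q(z^q-z)\in t^q\maxi$.

Suppose $K$ is not finitely ramified. Then $[0,vp]$ is infinite, since finitely many of its translates cover any given $[0,vN]$. Let $n\geq1$. Taking the least gap between sufficiently many points of $[0,vp]$, we find $\tau\in\maxi$ with $q^{3n+1}v\tau<vp$. The elements $t_j:=\tau^{q^{n+2j}}$ $(1\le j\le n)$ are $q^n$th powers, and
\[
p\in t_j^q\maxi,\qquad t_l^{q-1}\in t_j^q\maxi\quad\text{for }l>j.
\]
Given $\varepsilon_1,\dots,\varepsilon_n\in\{0,1\}$, we construct $x_0,\dots,x_n\in\vr$ such that $x_j$ is a $q^{n-j}$th power modulo $p$. Put $x_0:=0$. Given $x_{j-1}$, take a $q^{n-j}$th power $y\in\vr$ with $x_{j-1}\equiv y^q\bmod p$, and put
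\[
x_j:=y^q-t_j^{q-1}y+\varepsilon_jt_j^q .
\]
This is as required, because the $q^{n-j}$th powers form a subring of $\vr/p\vr$. Now $x_l-x_{l-1}\in t_l^{q-1}\vr+p\vr$ for each $l$, so $x_n\equiv x_j\bmod t_j^q\maxi$. Hence $x_n\in H_{t_j}$ iff $\varepsilon_j=0$. Thus the formula $x\in H_t$ has the independence property.
\end{proof}

\subsection{Leading terms}\label{sec:rv}
\emph{In this subsection $K$ is henselian of characteristic zero. The field $\kk$ and the ordered group $\Gamma$ may each carry additional relations; we then expand $K$ by their preimages under the residue map and the valuation.}

\medskip\noindent
Put $R_N:=\vr/N\maxi$ and $\RV_N^\times:=K^\times/(1+N\maxi)$. Let $\rv_N\colon K\to\RV_N:=\RV_N^\times\cup\{0\}$ be the natural map, so
\[
\rv_N(x)=\rv_N(y)\quad\Longleftrightarrow\quad x-y\in yN\maxi .
\]
The valuation factors through $\rv_N$, and we identify $\kk$ with $\rv_1(\vr^\times)\cup\{0\}$. The structure $\RV_*$ has the sorts $\RV_N$, each with its multiplication and with the image $\oplus_N\subseteq\RV_N^3$ of the graph of addition. It also has the natural maps $\RV_{N'}\to\RV_N$ for $N\mid N'$, and the additional relations on $\kk$ and $\Gamma$, viewed as relations on $\RV_1$.

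\begin{fact}[{Flenner \cite[Propositions~4.3 and~5.1]{Flenner}}]\label{fact:Fl}
\mbox{}
\begin{enumerate}
\item If $S\subseteq K$ is definable over a tuple $a$ in $K$, then there are $N$ and a finite set $C\subseteq K\cap\acl(a)$ such that membership of $x$ in $S$ depends only on $\big(\rv_N(x-c)\big)_{c\in C}$.
\item Each relation on $\RV_*$ which is definable in $K^{\eq}$ is definable in $\RV_*$.
\end{enumerate}
\end{fact}

\noindent
These results allow arbitrary additional structure on $\RV_*$; see the remarks preceding \cite[Proposition~4.3]{Flenner}, and also~\cite{Touchard}. By enlarging $C$ in (1) we can make it nonempty and $a$-definable. The following consequence of (2) is classical; we recall the usual argument with a cross-section.

\begin{lemma}\label{lem:pure}
Suppose $K$ is $\aleph_1$-saturated and finitely ramified, and $\kk$ is finite or of characteristic zero. Then each relation on $\kk$ or on $\Gamma$ which is definable in $K^{\eq}$ is definable in $\kk$ or in $\Gamma$, respectively.
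\end{lemma}

\begin{proof}
If $\ch\kk=0$, then $R_N=\kk$. If $\kk$ is finite, then so is $R_N$, since it has a filtration with one quotient isomorphic to $\kk$ for each element of $[0,vN]$. Let $\boldsymbol P$ be the disjoint union of the structures $\kk$ and $\Gamma$, together with the finite sets $R_N$ in the second case. A relation on $\kk$ or on $\Gamma$ which is definable in $\boldsymbol P$ is definable in $\kk$ or in $\Gamma$ alone.

The $\aleph_1$-saturated group $\vr^\times$ is pure in $K^\times$, and hence a direct summand \cite[Corollary~3.3.38]{ADH}. So there is a group morphism $\sigma\colon\Gamma\to K^\times$ with $v\circ\sigma=\mathrm{id}$. Identify $R_N^\times\times\Gamma$ with $\RV_N^\times$ via $(u+N\maxi,\alpha)\mapsto\rv_N(u\sigma(\alpha))$. By Fact~\ref{fact:Fl}(2) it suffices to show that all primitives of $\RV_*$ become definable in $\boldsymbol P$.

This is obvious except for $\oplus_N$ on triples of nonzero elements $(u_l,\alpha_l)$, $l=1,2,3$. Put $\mu:=\min_l\alpha_l$, and $\rho(\alpha):=\sigma(\alpha)+N\maxi\in R_N$ for $\alpha\ge0$. Then the triple lies in $\oplus_N$ iff
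\[
u_1\rho(\alpha_1-\mu)+u_2\rho(\alpha_2-\mu)=u_3\rho(\alpha_3-\mu).
\]
(For ``if'', lift the $u_l$ to $\vr^\times$ and absorb the error into a lift with $\alpha_l=\mu$.) Finally, $\rho$ is definable in $\boldsymbol P$, since it vanishes outside the finite set $[0,vN]$.
\end{proof}

\section{Transfer of Distality in Henselian Valued Fields}\label{sec:main}

\noindent
\emph{In the first two subsections $K$ is as in Section~\ref{sec:rv}, and is a monster model of its theory.}

\subsection{Reduction to leading terms}

\begin{prop}\label{prop:K}
Suppose each element of each $\RV_N$ is co-distal over every small $A\subseteq K$. Then $K$ is distal.
\end{prop}

\begin{proof}
Let $(a_i)$ be a test sequence for an element $b\in K$ over $\emptyset$, let $\varphi(x,y)$ be a formula, and put $S_i:=\varphi(K,a_i)$. Suppose $b\in S_i$ for all $i\ne0$. By Lemma~\ref{lem:red} it is enough to show $b\in S_0$.

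Take $N$ and nonempty finite sets $C_i$ as in Fact~\ref{fact:Fl}(1) for the $S_i$, with $C_i$ defined over $a_i$ by a formula independent of $i$. This is possible because all $a_i$ have the same type. Put
\[
\delta_i:=\max\{v(b-c):c\in C_i\}\in\Gamma\cup\{\infty\}.
\]
The sequence $(\delta_i)_{i\ne0}$ is indiscernible, hence monotone. So for one of $j=\pm1$ we have $\delta_i\le\delta_j$ whenever $0<|i|<1$. Choose $e\in C_j$ with $v(b-e)=\delta_j$, and put
\[
r:=\rv_N(b-e),\qquad B:=\{x\in K:\rv_N(x-e)=r\}=b+(b-e)N\maxi .
\]
Let $0<|i|<1$. For $c\in C_i$ we have $(b-e)N\maxi\subseteq(b-c)N\maxi$, so $\rv_N(x-c)=\rv_N(b-c)$ for all $x\in B$. Since $b\in S_i$, this gives $B\subseteq S_i$.

Now $(a_i)_{|i|<1}$ is indiscernible over $a_j$, and hence over $e\in\acl(a_j)$. Likewise $(a_i)_{0<|i|<1}$ is indiscernible over $a_jb$, and hence over $er$. Thus $(a_i)_{|i|<1}$ is a test sequence for $r$ over $e$, so it is $er$-indiscernible. As $B$ is definable over $er$ and $B\subseteq S_{1/2}$, we get $b\in B\subseteq S_0$.
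\end{proof}

\subsection{Reduction from leading terms to $\kk$ and $\Gamma$}

\begin{prop}\label{prop:RV}
Suppose $K$ is finitely ramified and $\kk$, $\Gamma$ are distal. Then each $r\in\RV_N$ is co-distal over every small $A\subseteq K$.
\end{prop}

\begin{proof}
By Fact~\ref{fact:CS}, $\kk$ is finite or of characteristic zero, so Lemma~\ref{lem:pure} applies. We may assume $r\neq0$. Then $\gamma:=v(r)$ is co-distal over $A$, by Lemma~\ref{lem:pure} and Proposition~\ref{prop:se}.

Next consider the $\gamma$-definable set
\[
X:=\{s\in\RV_N^\times:v(s)=\gamma\}\cup\{0\}=rR_N^\times\cup\{0\}.
\]
If $\kk$ is finite, then so is $X$, and we give it no structure. If $\ch\kk=0$, then $u\mapsto ru$ is a bijection $\kk\to X$ definable over $r\in X$, and we use it to transport the structure of $\kk$ to $X$. In both cases the hypotheses of Proposition~\ref{prop:se} hold over $A\gamma$, in the second by Lemma~\ref{lem:pure}. So $r$ is co-distal over $A\gamma$.

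Since $\gamma$ is definable over $r$, a test sequence for $r$ over $A$ is one for $\gamma$ over $A$, and so is $A\gamma$-indiscernible. It is then a test sequence for $r$ over $A\gamma$, and so is $Ar$-indiscernible.
\end{proof}

\subsection{Proof of the Main Theorem}
The last assertion of the theorem follows from (2) and Fact~\ref{fact:CS}. If $\Gamma=\{0\}$, then $K=\vr\cong\kk$ and the equivalence is trivial. So assume $\Gamma\ne\{0\}$.

\medskip\noindent
Suppose (1) and (2) hold. By (1) we have $\ch K=0$. Equip $\kk$ and $\Gamma$ with distal expansions, adding nothing if they are distal already, and expand $K$ as in Section~\ref{sec:rv}. Propositions~\ref{prop:RV} and~\ref{prop:K}, applied to a monster model, show that this expansion is distal. If nothing was added, it is $K$ itself.

\medskip\noindent
Conversely, let $K^*$ be a distal expansion of $K$. Then $(K^*)^{\eq}$ is distal by Lemma~\ref{lem:eq}. By Fact~\ref{fact:CS}, the infinite field $K$ has characteristic zero, and $\kk$ is finite or of characteristic zero. So $K$ is finitely ramified: by Lemma~\ref{lem:ram} in the first case, and trivially in the second. The structures $\kk_\emptyset$ and $\Gamma_\emptyset$ induced by $(K^*)^{\eq}$ are distal, since indiscernibility in them agrees with indiscernibility in $(K^*)^{\eq}$. They are thus distal expansions of $\kk$ and $\Gamma$.

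Finally, suppose $K$ itself is distal. We may take it to be $\aleph_1$-saturated, with $K^*=K$. By Lemma~\ref{lem:pure}, the distal structures $\kk_\emptyset$ and $\Gamma_\emptyset$ have the same definable relations as the field $\kk$ and the ordered group $\Gamma$. Hence these are distal by Corollary~\ref{cor:same}. \qed

\end{document}
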